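\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\tg}{\mathfrak t}
\newcommand{\Def}{\mathrm{Def}}

\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem*{thmain}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem*{quest}{Question}

\begin{document}

\title[Smoothing contracted class VII surfaces]{A short proof of the smoothing theorem for contracted class VII surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the normal surface obtained from a minimal class VII surface $X$ by contracting a cycle $C$ of rational curves with $C^2<0$. Dloussky and Teleman proved that $Y$ is smoothable exactly when its cusp is, and that its smoothings are rational or Enriques surfaces. We give a shorter and more elementary proof of their theorem.

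The key vanishing $H^2(Y,\Theta_Y)=0$ is deduced from two properties of the bundle $\Omega_X(\log C)$: it is trivial on the normalization of every component of $C$, and its second Chern number is too small for $\Omega_X(\log C)\otimes\cK_X$ to have a section. No model of the cusp, no extension theorem for differential forms and no earlier vanishing theorem for tangent sheaves is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results}

Kodaira's class VII consists of the compact complex surfaces with $b_1=1$ and Kodaira dimension $-\infty$. The global spherical shell conjecture predicts that the minimal ones with $b_2>0$ are Kato surfaces. A proof has recently been announced \cite{OA} (see also \cite{Li}); nothing below depends on it. Every Kato surface carries a cycle of rational curves, and a cycle with negative self-intersection can be contracted to a cusp. This raises the following question.

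\begin{quest}
When is the contraction of such a cycle in a minimal class VII surface smoothable, and which surfaces are its smooth small deformations?
\end{quest}

Nakamura \cite{Na80} and Looijenga \cite{Lo} studied the case of Inoue--Hirzebruch surfaces. The general answer is the following theorem of Dloussky and Teleman \cite[Theorem 5.2]{DT}. The terminology is recalled in section \ref{cycles}.

\begin{thmain}
Consider a cycle $C$ of $r$ rational curves, with $C^2<0$ and of type $\tg=[c_0,\dots,c_{r-1}]$, in a minimal class VII surface $X$. Denote by $Y$ its contraction. Then $r\le b_2(X)$, and the following hold.
\begin{enumerate}
\item The surface $Y$ is smoothable precisely when some smooth rational surface having $\PP^2$ as a minimal model carries an anti-canonical cycle of the dual type $\tg^*$. Such a surface exists whenever $\sum_i(c_i-2)\le 10$.
\item For $r<b_2(X)$, all smooth small deformations of $Y$ are rational, with second Betti number $10+b_2(X)+C^2=10+r$.
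\item For $r=b_2(X)$, the surface $X$ is half-Inoue, and all smooth small deformations of $Y$ are Enriques surfaces.
\end{enumerate}
\end{thmain}

Our purpose is to simplify the proof. We keep the plan of \cite{DT}: show that $H^2(Y,\Theta_Y)=0$, globalize the smoothings of the cusp, and recognize the smooth fibres by their invariants. Apart from the general theory of surfaces and their singularities we quote three results, all of which are also used in \cite{DT}:
\begin{itemize}
\item The local-to-global principle of deformation theory (Proposition \ref{locglob}).
\item Looijenga's conjecture, proved by Gross--Hacking--Keel and by Engel (Theorem \ref{GHKE}). It cannot be avoided: every cusp comes from an Inoue--Hirzebruch surface, so by Corollary \ref{equiv} it is contained in assertion (1).
\item The results of Dloussky and Nakamura which are restated in (2) and (3), namely the equality $b_2(X)+C^2=r$ and the characterization of half-Inoue surfaces (Theorem \ref{dichotomy}).
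\end{itemize}

The main simplification concerns the vanishing theorem. The proof in \cite{DT} first identifies a neighbourhood of $C$ with an open subset of an Inoue--Hirzebruch surface, using Laufer's tautness theorem, and applies the extension theorem of van Straten and Steenbrink \cite{SS}. It then combines Nakamura's vanishing theorems for $H^2(\Theta_X)$ and $H^2(\Theta_X(-\log C))$ \cite[Theorems 1.2, 1.3]{Na90} with his computation of $H^1(\Theta_X|_C)$ \cite[Lemma 4.3]{Na84}. We replace these five results by two short arguments about the single bundle $\Omega_X(\log C)$, which are given in full in section \ref{vanishing}.

A second simplification concerns the minimal model $\PP^2$ in (1). In \cite{DT} it is obtained case by case from structure theorems of Miranda, McEwan and Looijenga on anti-canonical pairs. Here it comes from a few elementary transformations (Lemma \ref{plane}).

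The tools of section \ref{vanishing} are classical, and our contribution is the direct route through them. The residue argument in Lemma \ref{local} is well known, see \cite{Wa85}. General extension theorems for $1$-forms can be found in \cite{SS}, \cite{GK}, and a related computation on the cycle is used in \cite[Lemma 2.13]{PS} to prove tautness. Lemma \ref{global} is Serre dual to a case of \cite[Theorem 1.3]{Na90}. We prove it by counting the zeros of a twisted $1$-form, a standard device for class VII surfaces. Lemma \ref{ten} is the construction of \cite[Example 4.1]{DT}.

\subsection{Cycles, their duals and their contractions}\label{cycles}

By a cycle $C=\sum_{i\in\mathbb Z_r}C_i$ we mean a rational curve with one node if $r=1$, and a normal crossing union of $r$ smooth rational curves whose dual graph is a circle if $r\ge2$. Its type is the cyclic sequence $[c_0,\dots,c_{r-1}]$ defined by
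$$c_i:=2-C\cdot C_i\,.$$
Thus $c_i=-C_i^2$ for $r\geq 2$, and $-C^2=\sum_i(c_i-2)$ for every $r$.

Let $\cT$ be the set of cyclic sequences of integers $\ge 2$ with at least one entry $\ge3$. Write $2^{(l)}$ for a string of $l\ge 0$ entries equal to $2$. The Hirzebruch--Zagier duality of $\cT$ sends
$$\tg=[\alpha_1+2,\,2^{(\beta_1-1)},\dots,\alpha_k+2,\,2^{(\beta_k-1)}]\qquad(\alpha_j,\beta_j\ge1)$$
to
$$\tg^*=[2^{(\alpha_1-1)},\,\beta_1+2,\dots,2^{(\alpha_k-1)},\,\beta_k+2]\,.$$
The length of $\tg^*$ is $\sum_j\alpha_j=\sum_i(c_i-2)$. Reversing $\tg$ reverses $\tg^*$, so the orientation of the cycles will play no role.

From now on $X$, $C$ and $Y$ are as in the main theorem. We put
$$b:=b_2(X),\qquad \cL:=\cK_X(C),\qquad K:=c_1(\cK_X),\qquad L:=c_1(\cL)\,.$$
The intersection form of $X$ is negative definite, and one has $\chi(\cO_X)=0$, $c_2(X)=b$, $K^2=-b$ \cite[Chapter IV]{BHPV}. By adjunction $L\cdot C_i=0$ for all $i$. Hence
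\begin{equation}\label{Lsquare}
L^2=K\cdot L=-b-C^2\,.
\end{equation}
We will also use the inequalities
\begin{equation}\label{nef}
K\cdot Z\ge0,\quad L\cdot Z\ge 0\qquad\text{for every effective divisor } Z\,.
\end{equation}
To check them we may assume $Z$ irreducible. If $Z^2=0$, then $Z$ is numerically trivial. If $Z^2<0$, then $K\cdot Z=2p_a(Z)-2-Z^2$ can be negative only for a $(-1)$-curve, and $X$ has none. Finally $L\cdot Z=0$ if $Z\subset C$, and $L\cdot Z\ge K\cdot Z$ otherwise.

In particular $C\cdot C_i=-K\cdot C_i\le 0$ for every $i$, with strict inequality for some $i$ because $C^2<0$. So the type of $C$ lies in $\cT$. Since $C$ is connected, the identity
$$\Big(\sum_i a_iC_i\Big)^2=\sum_i a_i^2\,C\cdot C_i-\sum_{i<j}(a_i-a_j)^2\,C_i\cdot C_j$$
shows that the matrix $(C_i\cdot C_j)$ is negative definite. This proves $r\le b$.

Let $\pi:X\to Y$ be the contraction and $c:=\pi(C)$. The cusp $(Y,c)$ is a minimally elliptic singularity. Hence the dualizing sheaf $\omega_Y$ is invertible and $R^1\pi_*\cO_X$ has length one \cite{La}. We have $\pi^*\omega_Y\simeq\cK_X(A)$ for a divisor $A$ supported on $C$. Both $A$ and $C$ have degree $-K\cdot C_i$ on $C_i$, so $A=C$, that is,
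\begin{equation}\label{pull}
\pi^*\omega_Y\simeq\cL\,.
\end{equation}

The following known facts are needed only in section \ref{fibres}.

\begin{thry}\label{dichotomy}
\leavevmode
\begin{enumerate}
\item If $r<b$, then $b+C^2=r$ \cite[Corollary 2.36]{Dl}.
\item If $r=b$, then $X$ is a half-Inoue surface \cite[Theorem 9.2]{Na84}. On such a surface $\cL$ has order exactly $2$ in $\mathrm{Pic}(X)$ (see also \cite[Theorem 2.17]{Dl}).
\end{enumerate}
\end{thry}

\section{An elementary proof of the vanishing theorem}\label{vanishing}

Let $\cE:=\Omega_X(\log C)$ be the bundle of logarithmic $1$-forms. It has the local frame $(dx/x,dy)$ where $C=\{x=0\}$, and the local frame $(dx/x,dy/y)$ where $C=\{xy=0\}$. Its determinant is $\cL$. If $\nu_i:\PP^1\to X$ denotes the normalization of $C_i$, we have the residue sequence
\begin{equation}\label{residue}
0\longrightarrow\Omega_X\longrightarrow\cE\longrightarrow\bigoplus_i\nu_{i*}\cO_{\PP^1}\longrightarrow0\,.
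\end{equation}
The residue gives a surjection $\nu_i^*\cE\to\cO_{\PP^1}$, whose kernel is a line bundle of degree $L\cdot C_i=0$. Since $H^1(\cO_{\PP^1})=0$, it follows that
\begin{equation}\label{trivial}
\nu_i^*\cE\simeq\cO_{\PP^1}^{\oplus2}\,.
\end{equation}

Fix a connected neighbourhood $V$ of $c$ on which $\omega_Y$ has a generator $w$, and on which there are holomorphic functions $f$, $g$ with $df\wedge dg\not\equiv0$. Put $U:=\pi^{-1}(V)$. By \eqref{pull} we may view $w$ as a meromorphic $2$-form on $U$ which generates $\cL|_U$.

\begin{lm}\label{local}
Every holomorphic $1$-form $\eta$ on $U\setminus C$ extends to a section of $\cE(-C)$ on $U$.
\end{lm}

\begin{proof}
The functions $u:=(\eta\wedge df)/w$ and $v:=(\eta\wedge dg)/w$ are holomorphic on $V\setminus\{c\}$, hence on $V$ by normality. The formula
$$\eta=\frac{w}{df\wedge dg}\,(v\,df-u\,dg)$$
shows that $\eta$ is meromorphic on $U$. So $\eta$ is a section of $\cE(mC)$ for some $m\ge0$. By descending induction on $m$, it suffices to prove that, for every $m\ge 0$, any section $\eta$ of $\cE(mC)$ on $U$ vanishes along $C$.

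By \eqref{trivial}, the bundle $\nu_i^*(\cE(mC))$ is the sum of two line bundles of the same degree $m\,C\cdot C_i\le0$. Therefore, if $\eta$ vanishes at one point of $C_i$, it vanishes on all of $C_i$. As $C$ is connected, we only have to find one zero of $\eta$ on $C$.

If $m>0$, then $\eta$ vanishes on any component with $C\cdot C_i<0$.

If $m=0$, the residue of $\eta$ along $C_i$ is a holomorphic function on $\PP^1$, hence a constant $a_i$. The connecting morphism of \eqref{residue} sends $(a_i)_i$ to a nonzero constant multiple of $\sum_i a_ic_1(\cO(C_i))\in H^1(U,\Omega_U)$. This class must vanish, because $(a_i)_i$ comes from $\eta$. Pulling it back by $\nu_j$ and integrating, we get
$$\sum_ia_i\,C_i\cdot C_j=0\qquad\text{for all } j\,.$$
The intersection matrix is invertible, so all $a_i$ are zero and $\eta$ is a holomorphic form. Near a node of $C$ it can then be written as
$$\eta=h_1\,dx+h_2\,dy=xh_1\,\frac{dx}{x}+yh_2\,\frac{dy}{y}$$
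with $h_1$, $h_2$ holomorphic. As a section of $\cE$, it vanishes at this node.
\end{proof}

\begin{lm}\label{global}
One has $H^0(X,\cE\otimes\cK_X)=0$.
\end{lm}

\begin{proof}
Both $\Omega_X$ and $\cE$ satisfy $c_1\cdot(c_1-K)=0$. Since $\chi(\cO_X)=0$, the Riemann--Roch formula reads $\chi=-c_2$ for these two bundles. By \eqref{residue} we have $\chi(\cE)=\chi(\Omega_X)+r$, so
$$c_2(\cE)=b-r\,.$$
Suppose that $\cE\otimes\cK_X$ has a nonzero section, and let $Z\ge0$ be the divisorial part of its zero scheme. Then $\cE\otimes\cK_X(-Z)$ has a section with isolated zeros, so its second Chern number is non-negative. On the other hand, by \eqref{Lsquare},
\begin{align*}
c_2\big(\cE\otimes\cK_X(-Z)\big)&=(b-r)+L\cdot(K-Z)+(K-Z)^2\\
&=-r+L^2+Z^2-L\cdot Z-2K\cdot Z\,.
\end{align*}
By negative definiteness and \eqref{nef}, this is at most $-r<0$, a contradiction.
\end{proof}

\begin{thry}\label{H2}
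The tangent sheaf of $Y$ satisfies $H^2(Y,\Theta_Y)=0$.
\end{thry}

\begin{proof}
By Serre duality on the compact Cohen--Macaulay space $Y$ \cite[Chapter VII]{BS}, the dual of $H^2(Y,\Theta_Y)$ is $\mathrm{Hom}(\Theta_Y,\omega_Y)$. Since $\omega_Y$ is torsion free, a morphism $\Theta_Y\to\omega_Y$ is determined by its restriction to $Y\setminus\{c\}$. This restriction is a section $\sigma$ of $\Omega_X\otimes\cK_X$ on $X\setminus C$.

On $U\setminus C$ write $\sigma=\eta\otimes w$. By Lemma \ref{local}, $\sigma$ extends to a global section of $\cE(-C)\otimes\cL=\cE\otimes\cK_X$. By Lemma \ref{global}, it is zero.
\end{proof}

\section{From the cusp to the surface}

A compact complex space, or an isolated singularity, is smoothable if it is the central fibre of a flat deformation over a disk whose other fibres are smooth. Equivalently, the base $\Def$ of its semi-universal deformation has a smoothing component. We use the following standard principle (\cite[Lemma 1, p.~93]{Ma}; see also \cite{Wa81}).

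\begin{pr}\label{locglob}
Let $W$ be a compact normal surface with a single singular point $p$. If $H^2(W,\Theta_W)=0$, then the natural morphism $\Def(W)\to\Def(W,p)$ is smooth.
\end{pr}

\begin{co}\label{equiv}
The surface $Y$ is smoothable if and only if its cusp is smoothable.
\end{co}

\begin{proof}
A smoothing of $Y$ restricts to a smoothing of $(Y,c)$. Conversely, a smoothing of $(Y,c)$ is induced by an arc in $\Def(Y,c)$. By Theorem \ref{H2} and Proposition \ref{locglob}, this arc lifts to $\Def(Y)$. In the resulting proper family, the nearby fibres are smooth close to $c$ by the choice of the arc. They are smooth away from $c$ because $Y\setminus\{c\}$ is smooth and smoothness is an open condition in a flat family.
\end{proof}

\section{Smoothable cusps and anti-canonical cycles}

Looijenga proved that the condition below is necessary and conjectured that it is sufficient \cite{Lo}. Sufficiency is due to Gross, Hacking and Keel \cite{GHK}, with a second proof by Engel \cite{En}.

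\begin{thry}\label{GHKE}
A cusp of type $\tg\in\cT$ is smoothable if and only if some smooth rational surface carries an anti-canonical cycle of type $\tg^*$.
\end{thry}

Two elementary lemmas bring this criterion into the form stated in the main theorem.

\begin{lm}\label{plane}
A smooth rational surface $S$ with an anti-canonical cycle $D$ whose type lies in $\cT$ admits a birational morphism onto $\PP^2$.
\end{lm}

\begin{proof}
All components of $D$ have negative self-intersection, and $K_S^2=D^2<0$. So $S$ has a birational morphism onto a Hirzebruch surface $\FF_n$, and such a morphism is never an isomorphism. If $p\in\FF_n$ is one of the points blown up, then $S$ also dominates the elementary transform of $\FF_n$ at $p$. This transform is $\FF_{n+1}$ if $p$ lies on a section of self-intersection $-n$, and $\FF_{n-1}$ otherwise. The transformation lowers by one the self-intersection of every section through $p$.

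It suffices to show that $S$ dominates $\FF_1$. Suppose that it does not, and choose $S\to\FF_n$ with $n$ minimal. Then $n\ne0$, because the elementary transforms of $\FF_0$ are isomorphic to $\FF_1$. So $n\ge2$, and by minimality the points blown up lie on the negative section. The strict transform $B_0\subset S$ of this section satisfies $B_0^2\le-3$. Hence $D\cdot B_0=B_0^2+2<0$, and $B_0$ is a component of $D$.

The divisor $D$ is reduced and has degree $2$ on the fibres, so it contains a second section $B$. We have $B^2<0$, whereas the image of $B$ in $\FF_n$ has non-negative self-intersection. As long as the self-intersection of the image is non-negative, the image contains a point which is blown up, and we perform the elementary transformation at that point. After finitely many steps $S$ dominates a Hirzebruch surface with a section of self-intersection $-1$. This surface is $\FF_1$, a contradiction.
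\end{proof}

\begin{lm}\label{ten}
Every $[d_0,\dots,d_{s-1}]\in\cT$ with $s\le10$ is the type of an anti-canonical cycle in an iterated blow-up of $\PP^2$.
\end{lm}

\begin{proof}
An anti-canonical cycle gives a new one by taking the reduced total transform when a node is blown up, and the strict transform when a smooth point is blown up. Start with a nodal cubic $N\subset\PP^2$. For $s=1$, blow up $7+d_0$ smooth points of $N$.

For $s\ge2$, blow up the node of $N$. Then blow up, $s-2$ times, an intersection point of the strict transform of $N$ with the latest exceptional curve. This gives a cycle of type $[2^{(s-2)},1,s-7]$. Number the $d_i$ so that $d_{s-1}\ge3$. Since $s-7\le3$, each entry of our cycle is at most the corresponding $d_i$. Blowing up smooth points of the cycle raises the entries to the required values.
\end{proof}

\section{The smooth deformations of the contracted surface}\label{fibres}

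Let $Y'$ be a smooth fibre of a deformation of $Y$ over a sufficiently small connected base.

\begin{lm}\label{invariants}
For every integer $n$ one has $h^0(Y,\omega_Y^{\otimes n})=h^0(X,\cL^{\otimes n})$ and
$$\chi(Y',\cK_{Y'}^{\otimes n})=1+\tfrac12\,n(n-1)L^2\,.$$
In particular $\chi(\cO_{Y'})=1$ and $K_{Y'}^2=L^2$. Moreover, for $|n|\le2$ and all $j$,
$$h^j(Y',\cK_{Y'}^{\otimes n})\le h^j(Y,\omega_Y^{\otimes n})\,.$$
\end{lm}

\begin{proof}
By \eqref{pull} and the projection formula, $\pi_*\cL^{\otimes n}\simeq\omega_Y^{\otimes n}$ and $R^1\pi_*\cL^{\otimes n}$ has length one. This gives the first equality. Together with Riemann--Roch on $X$ and \eqref{Lsquare}, it also gives
$$\chi(Y,\omega_Y^{\otimes n})=1+\chi(X,\cL^{\otimes n})=1+\tfrac12\,n(n-1)L^2\,.$$
Since $Y$ is Gorenstein, the relative dualizing sheaf of a small deformation is invertible, and it restricts to the dualizing sheaf of each fibre. We apply to its powers the constancy of the Euler characteristic and the semicontinuity theorem \cite[Chapter III]{BS}. The values of $\chi(\cO_{Y'})$ and $K_{Y'}^2$ follow from the cases $n=0$ and $n=2$, by Riemann--Roch on $Y'$.
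\end{proof}

\begin{thry}\label{main}
Consider a cycle $C$ of $r$ rational curves, with $C^2<0$ and of type $\tg=[c_0,\dots,c_{r-1}]$, in a minimal class VII surface $X$. Denote by $Y$ its contraction. Then $r\le b_2(X)$, and the following hold.
\begin{enumerate}
\item The surface $Y$ is smoothable precisely when some smooth rational surface having $\PP^2$ as a minimal model carries an anti-canonical cycle of the dual type $\tg^*$. Such a surface exists whenever $\sum_i(c_i-2)\le 10$.
\item For $r<b_2(X)$, all smooth small deformations of $Y$ are rational, with second Betti number $10+b_2(X)+C^2=10+r$.
\item For $r=b_2(X)$, the surface $X$ is half-Inoue, and all smooth small deformations of $Y$ are Enriques surfaces.
\end{enumerate}
\end{thry}

\begin{proof}
The inequality $r\le b$ was proved in section \ref{cycles}.

(1) The equivalence follows from Corollary \ref{equiv}, Theorem \ref{GHKE} and Lemma \ref{plane}. The last assertion follows from Lemma \ref{ten}, because $\tg^*$ has length $\sum_i(c_i-2)$.

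(2) By \eqref{Lsquare} and Theorem \ref{dichotomy} we have $K\cdot L=L^2=-r<0$. So, by \eqref{nef}, no positive power of $\cL$ has a nonzero section. Lemma \ref{invariants} gives $p_g(Y')=P_2(Y')=0$ and $\chi(\cO_{Y'})=1$, whence $q(Y')=0$. A compact complex surface with $q=p_g=0$ is projective, so $Y'$ is rational by Castelnuovo's criterion \cite[Chapters IV, VI]{BHPV}. By Noether's formula,
$$b_2(Y')=10-K_{Y'}^2=10-L^2=10+b+C^2=10+r\,.$$

(3) By Theorem \ref{dichotomy}, $X$ is half-Inoue and $\cL$ has order $2$. Hence $L^2=0$ and $\omega_Y^{\otimes2}\simeq\pi_*\cL^{\otimes2}\simeq\cO_Y$. A nonzero section of $\cL$ would have a nowhere vanishing square and would trivialize $\cL$, so $h^0(Y,\omega_Y)=0$. As in (2), Lemma \ref{invariants} gives $p_g(Y')=q(Y')=0$.

For $n=\pm2$, the same lemma and Serre duality give
$$h^2(Y',\cK_{Y'}^{\otimes n})\le h^2(Y,\cO_Y)=h^0(Y,\omega_Y)=0\,,\qquad\chi(Y',\cK_{Y'}^{\otimes n})=1\,.$$
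Thus both $\cK_{Y'}^{\otimes2}$ and its inverse have a nonzero section, so $\cK_{Y'}^{\otimes2}$ is trivial. Together with $p_g(Y')=q(Y')=0$, this means that $Y'$ is an Enriques surface.
\end{proof}

\end{document}
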